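\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\def\db#1{{\mathbf D}^b({#1})}
\def\dsg#1{{\mathbf D}_{\rm Sg}^{\rm gr}({#1})}
\def\dsG#1{{\mathbf D}_{\rm Sg}^{G}({#1})}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\Q{{\mathcal Q}}
\def\R{{\mathcal R}}
\def\T{{\mathcal T}}
\def\W{{\mathcal W}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\kk{{\mathbf k}}
\def\bR{{\mathbf R}}
\def\mm{{\mathfrak m}}
\def\lto{\longrightarrow}
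\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Sym{\operatorname{Sym}}
\def\Spec{\operatorname{Spec}}
\def\gr{\operatorname{gr}}
\def\qgr{\operatorname{qgr}}
\def\coh{\operatorname{coh}}
\def\wt{\operatorname{wt}}
\def\cw{\operatorname{cw}}
\def\lw{\operatorname{lw}}

\title[Multigraded Categories of Singularities]{Coherent Sheaves and Categories of Singularities for Multigraded Gorenstein Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Orlov's comparison between coherent sheaves and graded singularities from $\ZZ$-gradings to gradings of any rank. Let $X$ be a subscheme of a product of projective spaces whose multihomogeneous coordinate ring $A$ is Gorenstein. We prove that the derived category of $X$ consists of an explicit collection of line bundles and an explicit subcategory of the multigraded category of singularities of $A$. We also give a full semiorthogonal decomposition of this category of singularities. Both results hold for a class of noncommutative algebras that includes all algebras in Orlov's theorem. For a general torus quotient the comparison functor is an equivalence if and only if there is a single GIT chamber. A nonabelian version is proved for subschemes of Grassmannians.
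\end{abstract}
\maketitle

\section*{Introduction}

The bounded derived category of graded modules over a connected Noetherian algebra $A=\bigoplus_{i\ge0}A_i$ has two natural quotients. Dividing by perfect complexes gives the category of singularities $\dsg{A}$. Dividing by torsion modules gives $\db{\qgr A}$, the derived category of coherent sheaves on the projective spectrum of $A$. Orlov \cite[Th.~2.5]{Or} proved that if $A$ is Gorenstein with parameter $a$, then one quotient embeds in the other, with a complement generated by $|a|$ exceptional objects. These objects are twists of $A$ when $a>0$ and twists of the residue field $\kk$ when $a<0$.

This theorem has been extended to rings with $A_0$ of finite global dimension \cite{BuS}, to dg-algebras \cite{BrS}, and to Geigle--Lenzing complete intersections, which are graded by abelian groups of rank one \cite{HIMO}. Burke and Stevenson also remark that $\ZZ$ can be replaced by a suitable totally ordered group. For a connected algebra, these versions remove only the vertex from the affine cone. To obtain a subscheme of a product of projective spaces one has to remove a union of coordinate subspaces, and the relevant order on the degrees is partial. Groups of higher rank have been treated through gauged Landau--Ginzburg models on smooth spaces. That approach applies to hypersurfaces and to zero loci of regular sections of vector bundles (see \cite{BP,Se,BFK,Hi,OT,FKK}). We know of no earlier result of this type for general multigraded Gorenstein algebras.

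In this paper we consider a Gorenstein algebra $A=\bigoplus_{u\in\NN^r}A_u$ with parameter $a\in\ZZ^r$. We write $u\le v$, respectively $u<v$, if the inequality holds in every coordinate. We assume that $A$ is \emph{axial} (Definition \ref{axial}). This condition is empty for $r=1$. It holds whenever $A_uA_v=A_{u+v}$, and in particular for the coordinate ring of any closed subscheme of a product of projective spaces. The main result (Theorem \ref{main}) is a semiorthogonal decomposition
$$
\db{\qgr A}=\big\langle\, \pi A(-u),\ 0\le u<a;\ \ \E\,\big\rangle,
$$
where
$$
\E={}^{\perp}\big\langle\, q\kk(-u)\ :\ \text{neither } u\ge0 \text{ nor } u<a\,\big\rangle\subset\dsg{A},
$$
and $\pi,q$ are the quotient functors. Thus the comparison is governed by two opposite orthants. Their intersection indexes the line bundles to be removed on one side. The complement of their union indexes the residue fields to be removed on the other side. For $r=1$ at least one of these two sets is empty, which accounts for Orlov's three cases.

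We then describe the rest of $\dsg{A}$. It has a semiorthogonal decomposition whose components come from the projective spectra of the subalgebras supported on the faces of $\NN^r$ (Theorem \ref{full}). These subalgebras need not be Gorenstein, and $A$ need not be flat over them. We also show that if some $a_s\le0$, then $\db{\qgr A}$ embeds in $\dsg{A}$ even when $A$ is not axial (Theorem \ref{embed}).

One would like to have the main theorem for every GIT quotient of a Gorenstein cone by a torus. This is false. For commutative algebras graded by an arbitrary rational cone, we prove that the comparison functor is an equivalence exactly when the cone is a single GIT chamber (Theorem \ref{chamber}). Examples of Efimov show that no other functor gives such a decomposition in general. On the other hand, the group need not be abelian. Theorem \ref{grass} treats subschemes of Grassmannians, with Kapranov's bundles in place of line bundles.

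The use of truncations of modules and of free resolutions, together with duality, is taken from \cite{Or}. Upper sets of degrees appear in this context in \cite{HIMO}, and complete resolutions describe categories of singularities by \cite{Bu}. The idea of a window comes from \cite{HHP,Se,HL,BFK}; see \cite{Yeu} for singular $\ZZ$-graded rings. Two opposite orthants also occur, over an exterior algebra, in the corner complexes of \cite{EES}. The main additional step here is to show that truncation in one direction respects bounds on local cohomology in all the other directions (Corollary \ref{commute}).

\section{Categories of Singularities for Algebras with a Group Action}

\subsection{Quotients and Semiorthogonal Decompositions.}

We put $\Hom^\bullet(M,N)=\bigoplus_i\Hom(M,N[i])$. A {\sf semiorthogonal decomposition} of a triangulated category is a totally ordered family of full triangulated subcategories that generate it and have no nonzero morphisms from later members to earlier ones. The family may be infinite. Its members are not required to be admissible on both sides, so in the terminology of \cite{Or} the decomposition is weak. We use the following standard fact \cite{Ve}.

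\begin{lemma}\label{verdier}
Let $\C$ and $\N$ be thick subcategories of a triangulated category $\D$. Suppose that all morphisms from $\N$ to $\C$, or all morphisms from $\C$ to $\N$, factor through $\C\cap\N$. Then $\C/(\C\cap\N)\to\D/\N$ is fully faithful. Hence, for $M,N\in\C$, the map $\Hom_{\D}(M,N)\to\Hom_{\D/\N}(M,N)$ is bijective if $M\in{}^\perp(\C\cap\N)$ or $N\in(\C\cap\N)^\perp$.
\end{lemma}

\subsection{Weights and Resolutions.}

Let $G$ be a split torus over a field $\kk$, or the group $GL_d$ with $\operatorname{char}\kk=0$. Fix a central cocharacter of $G$. It assigns an integer, the {\sf degree}, to each irreducible representation. Let $A$ be a $\kk$-algebra with a rational action of $G$ such that the induced grading is nonnegative and connected. Let $\mm$ be the augmentation ideal.

We assume that $A$ is Noetherian and has finite injective dimension on both sides, and that $\bR\Hom_A(\kk,A)$ is one-dimensional, placed in cohomological degree $n$. Such an algebra is called {\sf Gorenstein}.

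Unless stated otherwise, modules are equivariant finitely generated right modules. Denote their bounded derived category by $\D$, and let $q:\D\to\dsG{A}$ be the quotient by perfect complexes. The functor $M\mapsto M^*=\bR\Hom_A(M,A)$ is a duality between $\D$ and the analogous category for the opposite algebra $A^\circ$. Indeed, biduality can be checked after forgetting the action, and then it is \cite[Prop.~3.5]{Ye}.

The set $\wt M$ of {\sf weights} of $M$ consists of the irreducible representations that occur in its cohomology. The set of {\sf coweights} is
$$
\cw M=(\wt M^*)^\vee=\{V:\ \Hom^\bullet(M,V\otimes A)\ne0\}.
$$
A set $U$ of irreducible representations is {\sf upper} if $\wt(V\otimes A)\subset U$ for all $V\in U$. The complement of an upper set is called {\sf lower}. Since $V'$ occurs in $V\otimes A$ exactly when $V^\vee$ occurs in $V'^\vee\otimes A$, a set $L$ is lower if and only if $L^\vee$ is upper.

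A {\sf free} module is a module $E\otimes A$ with $E$ a finite-dimensional representation. Its {\sf generators} are the irreducible constituents of $E$. A complex of free modules is {\sf minimal} if its differential vanishes modulo $\mm$. Every complex of free modules is the direct sum of a minimal complex and a contractible one.

Each $M\in\D$ has a minimal resolution $F$, which is bounded above. The least degree of a generator of $F^i$ tends to $+\infty$ as $i\to-\infty$. Dualizing the minimal resolution of $M^*$ gives the {\sf minimal coresolution} $F'$ of $M$. It is bounded below, and the largest degree of a generator of $F'^i$ tends to $-\infty$ as $i\to+\infty$.

\begin{lemma}\label{gens}
Let $U$ be an upper set and $L$ a lower set. Then $\wt M\subset U$ if and only if all generators of $F$ lie in $U$. Similarly, $\cw M\subset L$ if and only if all generators of $F'$ lie in $L$.
\end{lemma}
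\begin{proof}
The second assertion is the first one applied to $M^*$, and the ``if'' part of the first is clear. Suppose that $F$ has a generator $V\notin U$, and choose one of least degree. If $V$ occurred in $V'\otimes\mm$ for a generator $V'$, then $V'$ would lie outside $U$ and have smaller degree. Hence the $V$-isotypic part of $F$ equals that of $F\otimes_A\kk$. It is nonzero and has zero differential, so $V\in\wt M$.
\end{proof}

For an upper set $U$, let $\D_U\subset\D$ consist of the objects with weights in $U$. The lemma gives
\begin{equation}\label{orth}
\Hom^\bullet(M,N)=0\qquad\text{if } \wt M\subset U \text{ and } \wt N\cap U=\emptyset.
\end{equation}
The isotypic components of a complex $M$ that belong to $U$ form a subcomplex $M_U$. By (\ref{orth}), the functor $M\mapsto M_U$ is right adjoint to the inclusion of $\D_U$. These facts do not use the Gorenstein property.

For a lower set $L$ and a complex $F$ of free modules, let $F\langle L\rangle$ be the subcomplex generated over $A$ by the isotypic components that belong to $L$. Its terms are free with generators in $L$. The terms of $F/F\langle L\rangle$ are free with generators outside $L$.

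Finally, choose a quasi-isomorphism $F\to F'$ from the minimal resolution of $M$ to its minimal coresolution. Let $C$ be the minimal part of $\operatorname{Cone}(F\to F')[-1]$. This acyclic complex agrees with $F$ in degrees $i\ll0$, and it is called the {\sf minimal complete resolution} of $M$. Regard a representation $V$ as a module annihilated by $\mm$. Then
\begin{equation}\label{tate}
\Hom(qM,qV[i])\cong\Hom_G(C^{-i}\otimes_A\kk,V).
\end{equation}
Indeed, $qM\cong qZ[i]$ for $Z=\operatorname{Coker}(C^{-i-1}\to C^{-i})$. All such cokernels satisfy $\Ext^{>0}_A(Z,A)=0$, since $A$ has finite injective dimension. Hence $\Hom(qZ,qV)$ is the quotient of $\Hom(Z,V)$ by the maps that factor through a free module (see \cite{Bu} or \cite[Prop.~1.11]{Or}; the proof is the same for equivariant modules). Such maps extend to $C^{-i+1}$, so they vanish by minimality.

\subsection{Windows in the Category of Singularities.}

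\begin{definition}
For an upper set $U$ and a lower set $L$, the {\sf window} $\W(U,L)$ is the full subcategory of objects $M\in\D$ with $\wt M\subset U$ and $\cw M\subset L$. For any set $H$ of irreducible representations, $\E(H)\subset\dsG{A}$ is the left orthogonal to all objects $qV[i]$ with $V\notin H$.
\end{definition}

By (\ref{tate}), an object lies in $\E(H)$ exactly when all generators of its minimal complete resolution lie in $H$.

\begin{lemma}\label{disjoint}
If $U\cap L=\emptyset$, then $q$ is fully faithful on $\W(U,L)$.
\end{lemma}
\begin{proof}
Let $U^c$ be the complement of $U$, and let $P$ be a bounded complex of free modules. The subcomplex $P\langle U^c\rangle$ is left orthogonal to $\D_U$. So any morphism from $P$ to $\D_U$ factors through $P/P\langle U^c\rangle$, which is a perfect object of $\D_U$. By Lemma \ref{gens}, the perfect objects of $\D_U$ are generated by the modules $V\otimes A$ with $V\in U$. The window is left orthogonal to these modules, and Lemma \ref{verdier} applies.
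\end{proof}

\begin{proposition}\label{window}
Suppose that the degree is bounded below on $U$ and bounded above on $L$, and that $U\cap L$ is finite. Then the modules $V\otimes A$ with $V\in U\cap L$, ordered by decreasing degree, form a strong exceptional collection. If $\cP$ is the subcategory they generate, then
$$
\W(U,L)=\langle \W(U\setminus L,L),\cP\rangle=\langle\cP,\W(U,L\setminus U)\rangle .
$$
The functor $q$ maps both $\W(U\setminus L,L)$ and $\W(U,L\setminus U)$ equivalently onto $\E(U\cup L)$.
\end{proposition}
\begin{proof}
The first assertion follows from the connectedness of $A$. Clearly $\cP\subset\W(U,L)$, and $\cP$ is left orthogonal to $\W(U\setminus L,L)$. Let $F$ be the minimal resolution of $M\in\W(U,L)$. Since the degree is bounded above on $L$, the complex $F\langle L\rangle$ is bounded. It lies in $\cP$ by Lemma \ref{gens}, and then $F/F\langle L\rangle\in\W(U\setminus L,L)$. This proves the first decomposition. The second follows by duality, because $\W(U,L)^*=\W(L^\vee,U^\vee)$.

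For the last assertion we may assume that $U\cap L=\emptyset$. By Lemma \ref{disjoint} it remains to find the image. If $M\in\W(U,L)$, then the generators of $F$ and $F'$, and hence those of $C$, lie in $U\cup L$.

Conversely, suppose that the minimal complete resolution $C$ of an object $M\in\D$ has generators in $U\cup L$. By the bounds on degrees, the generators of $C^i$ lie in $U$ for $i\ll0$ and in $L$ for $i\gg0$. Thus $C\langle L\rangle$ is bounded below and $N=C/C\langle L\rangle$ is bounded above. Since $C$ is acyclic, $N\cong C\langle L\rangle[1]$. Therefore $N$ has bounded cohomology and belongs to $\D_U$.

As $A$ has finite injective dimension, $N^*$ is computed by the termwise dual of $C\langle L\rangle[1]$. Hence $\cw N\subset L$. Finally, $N$ agrees with the minimal resolution of $M$ in degrees $i\ll0$, so $qN\cong qM$.
\end{proof}

\section{Coherent Sheaves and Singularities for Multigraded Algebras}

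\subsection{Quotient Categories of Multigraded Modules.}\label{cones}

Let $\sigma\subset{\mathbb R}^r$ be a strongly convex rational polyhedral cone of dimension $r$. Let its facets be defined by integral linear forms $\lambda_s$ that are nonnegative on $\sigma$. Denote by $\Sigma$ and $\Sigma^\circ$ the sets of lattice points in $\sigma$ and in its interior.

Let $A=\bigoplus_{u\in\Sigma}A_u$, with $A_0=\kk$, be a Gorenstein algebra. Here $G={\mathbb G}_m^r$, weights are elements of $\ZZ^r$, and the degree of $u$ is $|u|=\sum_s\lambda_s(u)$. We write $\dsg{A}$ for $\dsG{A}$ and put $M(u)_v=M_{u+v}$. The {\sf Gorenstein parameter} $a\in\ZZ^r$ is defined by $\kk^*\cong\kk(a)[-n]$.

A module is {\sf torsion} if it has a finite filtration such that some $\lambda_s$ is bounded on the weights of each factor, where $s$ may depend on the factor. For example, $M/M_\Sigma$ is always torsion. Let $\qgr A$ be the quotient of the category $\gr A$ of graded modules by the torsion modules. The functor $\pi:\D\to\db{\qgr A}$ is the Verdier quotient by the complexes with torsion cohomology \cite[Th.~3.2]{Mi}.

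Let $\R\subset\D_\Sigma$ be the right orthogonal to the torsion modules with weights in $\Sigma$. A morphism from an object of $\D_\Sigma$ to a torsion complex $T$ factors through $T_\Sigma$. So Lemma \ref{verdier} gives
\begin{equation}\label{homq}
\Hom(M,N)\cong\Hom(\pi M,\pi N)\qquad\text{for } M\in\D_\Sigma,\ N\in\R .
\end{equation}
This holds also for Noetherian algebras that are not Gorenstein.

We normalize the duality by $DM=M^*(-a)[n]$, for both right and left modules. Then $D^2\cong\operatorname{id}$ and $D\kk=\kk$. Put
$$
\lw M=-\wt DM=\cw M-a .
$$
The first part of the next lemma is local duality \cite{Ye,VdB}, and the second uses a change of rings argument from \cite[Sec.~8]{AZ}. We give proofs in order to keep track of the multigrading.

\begin{lemma}\label{local}
{\rm (i)} The set $\lw M$ is the set of weights of the local cohomology $H^\bullet_\mm(M)$.

{\rm (ii)} Let $\lambda$ be one of the forms $\lambda_s$. If either of the sets $\lambda(\wt M)$ and $\lambda(\lw M)$ is finite, then they are equal.
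\end{lemma}
\begin{proof}
(i) Put $Q_j=A/\bigoplus_{|u|>j}A_u$ and $E_j=\Hom_\kk(Q_j,\kk)$. The union $E$ of the left modules $E_j$ is injective, and $\Hom(N,E(v))=(N_{-v})^\vee$ for every left module $N$. The functor $D$ restricts to an exact duality on finite-dimensional modules that reverses the grading. The socle of $E_j$ is $\kk$, so $DE_j$ is cyclic with the same Hilbert function as $Q_j$. Hence the inverse system $DE_j$ is isomorphic to the system $Q_j$, and
$$
\big(H^{-i}(DM)_{-v}\big)^\vee=\varinjlim\Hom(DM,E_j(v)[i])=\varinjlim\Hom(Q_j(-v),M[i])=H^i_\mm(M)_v .
$$

(ii) By d\'evissage and duality it suffices to show that if $M$ is a module with $\lambda=0$ on $\wt M$, then $\lambda=0$ on $\lw M$. Such an $M$ is a module over $\bar A=A/\bigoplus_{\lambda(u)>0}A_u$. Consider the spectral sequences
$$
\Ext^p_{\bar A}(\Tor_i^A(Q_j,\bar A),M)\Longrightarrow\Ext_A^{p+i}(Q_j,M).
$$
For $i>0$ the module $\Tor_i^A(Q_j,\bar A)$ is finite-dimensional and lies in degrees greater than $j$. So the map to it from $\Tor_i^A(Q_{j'},\bar A)$ vanishes for $j'\gg j$. In the limit we get $H^p_\mm(M)=\varinjlim\Ext^p_{\bar A}(Q_j\otimes_A\bar A,M)$, and $\lambda$ vanishes on the weights of the right-hand side.
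\end{proof}

For $h\in\ZZ$, let $\cS_{s,h}\subset\D$ consist of the objects $N$ such that $\lambda_s(\wt N)$ is a finite subset of $[h,\infty)$. Put $M''=D\big((DM)_{\{\lambda_s>-h\}}\big)$. By Lemma \ref{local}(ii), we get a functorial exact triangle
\begin{equation}\label{cotr}
M'\lto M\lto M'',\qquad M'\in\cS_{s,h},\quad \lw M''=\lw M\cap\{\lambda_s<h\}.
\end{equation}

\begin{lemma}\label{perp}
We have $M\in\cS_{s,h}^\perp$ if and only if $\lambda_s<h$ on $\lw M$.
\end{lemma}
\begin{proof}
Suppose that $\lambda_s<h$ on $\lw M$, and let $N\in\cS_{s,h}$. Then $\lambda_s>-h$ on $\wt DM$, while $\lambda_s\le-h$ on $\wt DN$ by Lemma \ref{local}(ii). Hence $\Hom^\bullet(N,M)=\Hom^\bullet(DM,DN)=0$ by (\ref{orth}). Conversely, if $M\in\cS_{s,h}^\perp$, then the object $M'$ in (\ref{cotr}) lies in both $\cS_{s,h}$ and $\cS_{s,h}^\perp$, so it is zero.
\end{proof}

The window that we need is
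$$
\W=\W(\Sigma,a-\Sigma^\circ)=\{M\in\D:\ \wt M\subset\Sigma,\ \lw M\subset-\Sigma^\circ\}.
$$
By Lemma \ref{perp}, it is contained in $\R$.

\begin{proposition}\label{adjoint}
The functor $\pi:\R\to\db{\qgr A}$ is an equivalence. Its inverse $\omega$ satisfies $H^i(\omega F)=\bigoplus_{u\in\Sigma}\Hom(\pi A,F(u)[i])$.
\end{proposition}
\begin{proof}
In view of (\ref{homq}), it suffices to map any $M\in\D_\Sigma$ to an object of $\R$ by a morphism with torsion cone. Put $\cS_s=\cS_{s,0}\cap\D_\Sigma$, so that $\R=\D_\Sigma\cap\bigcap_s\cS_s^\perp$. The inclusion $\cS_s\subset\D_\Sigma$ has the right adjoint $R_sM=(M')_\Sigma$, where $M'$ is taken from (\ref{cotr}) with $h=0$. Truncations and $D$ preserve the boundedness of $\lambda_t$ on weights, so $R_s$ preserves $\cS_t$ for every $t$.

We claim that $R_t$ preserves $\D_\Sigma\cap\cS_s^\perp$. Indeed, let $M$ lie in this subcategory. The object $N=R_sR_tM$ belongs to $\cS_s\cap\cS_t$. Therefore
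$$
\Hom(N,N)=\Hom(N,R_tM)=\Hom(N,M)=0,
$$
which proves the claim. Now replace $M$ by the cone of $R_tM\to M$, for each $t$ in turn. Each step achieves orthogonality to $\cS_t$ and keeps the orthogonality already obtained.
\end{proof}

\begin{theorem}\label{embed}
Let $A=\bigoplus_{u\in\Sigma}A_u$ be any Gorenstein algebra whose parameter $a$ does not lie in the interior of $\sigma$. Then there is a fully faithful exact functor $\db{\qgr A}\to\dsg{A}$.
\end{theorem}
\begin{proof}
Choose $s$ with $\lambda_s(a)\le0$, and consider (\ref{cotr}) with $h=0$. For $M,N\in\R$ we have $\Hom^\bullet(M,N')=\Hom^\bullet(M,R_sN)=0$. Together with Lemma \ref{perp} this gives
$$
\Hom(M,N)=\Hom(M,N'')=\Hom(M'',N'').
$$
So $M\mapsto M''$ is fully faithful on $\R$. Since $\cw M''=\lw M''+a$, it takes values in $\W(\{\lambda_s\ge0\},\{\lambda_s<0\})$. It remains to apply Lemma \ref{disjoint} and Proposition \ref{adjoint}.
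\end{proof}

\subsection{Axial Gorenstein Algebras.}

For the rest of this section $\Sigma=\NN^r$ and $\lambda_s(u)=u_s$. Let $e_1,\dots,e_r$ be the standard basis. For $J\subset[r]=\{1,\dots,r\}$ put $A_J=\bigoplus_{u\in\NN^J}A_u$. This is both a subalgebra and a quotient of $A$, so it is Noetherian. We regard it as a $\ZZ^J$-graded algebra. By convention, $\qgr A_\emptyset$ is the category of finite-dimensional vector spaces.

\begin{definition}\label{axial}
The algebra $A$ is {\sf axial} if, for every $t\in[r]$, the $t$-th coordinate is bounded on the weights of $A/B_+A$ and of $A/AB_+$. Here $B_+$ is the augmentation ideal of $B=A_{\{t\}}$.
\end{definition}

Every algebra with $r=1$ is axial. So is every algebra with $A_uA_v=A_{u+v}$ for all $u,v\in\NN^r$, and every commutative algebra generated by elements whose weights lie on the coordinate axes.

Assume from now on that $A$ is axial. In the next two lemmas we fix $t$ and put $B=A_{\{t\}}$.

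\begin{lemma}\label{tor}
For every $j$, the right $A$-module $T_j=\Tor^B_j(\kk,A)$ belongs to $\cS_{t,0}$.
\end{lemma}
\begin{proof}
A resolution of $\kk$ by finitely generated free $B$-modules shows that $T_j$ is finitely generated, with weights in $\NN^r$. Let $u\in\NN^r$ with $u_t=0$. The part of $A$ on the line $u+\ZZ e_t$ is a quotient of the left ideal $\bigoplus_{v\ge u}A_v$, and $A$ acts on it through $B$. So it is a finitely generated left $B$-module. It follows that the part of $T_j$ on each such line is finite-dimensional.

Thus $xB$ is finite-dimensional for each homogeneous $x\in T_j$. The submodule $xA$ is a quotient of $xB\otimes_BA$, which has a finite filtration by quotients of twists of $A/B_+A$. Hence the $t$-th coordinate is bounded on $xA$, and therefore on $T_j$.
\end{proof}

\begin{lemma}\label{axis}
For $M\in\D$ and $h\in\ZZ$ the following are equivalent:
\begin{enumerate}
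\item[{\rm (i)}] $v_t<h$ for all $v\in\lw M$;
\item[{\rm (ii)}] $\Hom^\bullet_B(\kk(-v),M)=0$ for all $v\in\ZZ^r$ with $v_t\ge h$.
\end{enumerate}
In {\rm (ii)}, morphisms are taken in the derived category of all $\ZZ^r$-graded $B$-modules.
\end{lemma}
\begin{proof}
There is a spectral sequence
$$
\Hom^p_A(T_j(-v),M)\Longrightarrow\Hom^{p+j}_B(\kk(-v),M).
$$
If $v_t\ge h$, then $T_j(-v)\in\cS_{t,h}$ by Lemma \ref{tor}. So (i) implies (ii) by Lemma \ref{perp}.

Suppose that (i) fails. By Lemma \ref{perp}, $\Hom^p(N,M)\ne0$ for some $p$ and some module $N\in\cS_{t,h}$. Since $M$ is bounded, we can take the least such $p$. The functor $\Hom^p(-,M)$ is then left exact on the modules in $\cS_{t,h}$. By d\'evissage we may assume that $N$ is cyclic and that the $t$-th coordinate is constant on its weights. Then $N$ is a quotient of $T_0(-v)=(A/B_+A)(-v)$ for some $v$ with $v_t\ge h$. Hence $\Hom^p(T_0(-v),M)\ne0$. By the minimality of $p$, this is a corner term of the spectral sequence, so it survives. Thus (ii) fails.
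\end{proof}

\begin{corollary}\label{commute}
Let $s\ne t$ and $h\in\ZZ$. Any upper bound for the $t$-th coordinate on $\lw M$ also holds for the subcomplex $M_{\{u_s\ge h\}}$ and for the quotient by it. Any lower bound for the $t$-th coordinate on $\wt M$ also holds for the object $M''$ in {\rm (\ref{cotr})}.
\end{corollary}
\begin{proof}
The action of $B$ preserves the $s$-th coordinate. So the subcomplex and the quotient are direct summands of $M$ as complexes of graded $B$-modules, and they inherit condition (ii) of Lemma \ref{axis}. The second assertion is the first one applied to $DM$ over $A^\circ$.
\end{proof}

The category $\db{\gr A_J}$ is identified with the full subcategory of $\D$ formed by the objects with weights in $\ZZ^J$. Indeed, take the minimal $A$-resolution of a module with weights in $\ZZ^J$. Its part with weights in $\ZZ^J$ is a free $A_J$-resolution, and the two resolutions have the same maps to any module with weights in $\ZZ^J$. Put
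$$
\W_J=\{M\in\D:\ \wt M\subset\NN^J,\ \ v_s<0\text{ for all } v\in\lw M,\ s\in J\}.
$$
In particular, $\W_{[r]}=\W$.

\begin{proposition}\label{face}
The functor $\pi:\W_J\to\db{\qgr A_J}$ is an equivalence. The category $\W_J$ contains the modules
\begin{equation}\label{box}
A_J(-u),\qquad u\in\ZZ^J,\quad 0\le u_s<a_s\ \text{ for all } s\in J,
\end{equation}
and their images form a strong exceptional collection in $\db{\qgr A_J}$.
\end{proposition}
\begin{proof}
By Lemma \ref{perp}, $\W_J$ is right orthogonal to the torsion $A_J$-modules with weights in $\NN^J$. So $\pi$ is fully faithful on it, by (\ref{homq}) for the algebra $A_J$.

Any object of $\db{\qgr A_J}$ is represented by a complex $M$ with weights in $\NN^J$. For $s\in J$, replace $M$ by the object $M''$ of (\ref{cotr}) with $h=0$. Its weights lie in $\ZZ^J$ by Lemma \ref{local}(ii). Their $s$-th coordinates are nonnegative because $M'\in\cS_{s,0}$, and the other coordinates are nonnegative by Corollary \ref{commute}. Moreover, $\pi M''\cong\pi M$ and $\lw M''=\lw M\cap\{v_s<0\}$. Doing this for each $s\in J$ in turn, we reach an object of $\W_J$.

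The set $\lw A(-u)$ is contained in $u-a-\NN^r$. For $u\in\ZZ^J$, the module $A_J(-u)$ is obtained from $A(-u)$ by successive quotients of the form considered in Corollary \ref{commute}, in the directions outside $J$. Hence $v_t\le u_t-a_t$ for all $v\in\lw A_J(-u)$ and $t\in J$. So the modules (\ref{box}) lie in $\W_J$. They form a strong exceptional collection because they are free over the connected algebra $A_J$.
\end{proof}

\begin{theorem}\label{main}
Let $A=\bigoplus_{u\in\NN^r}A_u$ be an axial Gorenstein algebra with parameter $a$. Let $\E\subset\dsg{A}$ be the left orthogonal to all objects $q\kk(-u)[i]$ such that neither $u\ge0$ nor $u<a$. Then the functor
$$
\Psi=q\omega:\db{\qgr A}\lto\dsg{A}
$$
has essential image $\E$, and the following hold:
\begin{enumerate}
\item[{\rm (i)}] if $a_s>0$ for all $s$, there are a fully faithful functor $\Phi:\E\to\db{\qgr A}$ with $\Psi\Phi\cong\operatorname{id}$ and a semiorthogonal decomposition
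$$
\db{\qgr A}=\big\langle\,\pi A(-u),\ 0\le u<a;\ \ \Phi\E\,\big\rangle,
$$
in which the $a_1\cdots a_r$ objects $\pi A(-u)$ form a strong exceptional collection generating the kernel of $\Psi$;
\item[{\rm (ii)}] if $a_s\le0$ for some $s$, then $\Psi$ is an equivalence $\db{\qgr A}\stackrel{\sim}{\lto}\E$.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions \ref{adjoint} and \ref{face} show that $\R=\W$. So $\omega$ identifies $\db{\qgr A}$ with $\W(U,L)$, where $U=\{u\ge0\}$ and $L=\{u<a\}$. Now apply Proposition \ref{window}. The functor $\Phi$ is the inverse of $q:\W(U,L\setminus U)\to\E$ followed by $\pi$. In case (ii) the set $U\cap L$ is empty.
\end{proof}

\begin{corollary}
If, in addition, $A$ has finite global dimension, then the objects $\pi A(-u)$ with $0\le u<a$ form a full strong exceptional collection in $\db{\qgr A}$.
\end{corollary}
\begin{proof}
In this case $\dsg{A}=0$, so $\E=0$.
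\end{proof}

\subsection{Decomposition of the Category of Singularities.}

Let $\K_J\subset\db{\qgr A_J}$ be the right orthogonal to the collection (\ref{box}). Thus $\K_\emptyset=0$, and $\K_J=\db{\qgr A_J}$ if $a_s\le0$ for some $s\in J$. Let $\K'_J$ be the opposite of the category defined in the same way for $A^\circ$. For commutative $A$ it is the opposite of $\K_J$.

For $b\le c$ in $\ZZ^r$ put
$$
\W(b,c)=\{M:\ \wt M\ge b,\ \lw M<c\},\qquad \E(b,c)=\E\big(\{u\ge b\}\cup\{u<c+a\}\big).
$$
By Proposition \ref{window}, $\E(b,c)$ is the essential image of $\W(b,c)$ under $q$. Every object of $\D$ lies in some $\W(b,c)$, so the subcategories $\E(b,c)$ exhaust $\dsg{A}$. Note that $\E(0,0)=\E$.

\begin{proposition}\label{finite}
The category $\E(b,c)$ has a semiorthogonal decomposition indexed by the points $z\in\ZZ^r$ with $b\le z\le c$, ordered lexicographically for any ordering of the coordinates. Let $J=\{s: z_s=c_s\}$. The component at $z$ does not depend on $b$. It is equivalent to $\db{\qgr A_J}$ if $z_s\ge c_s+a_s$ for some $s\notin J$, and to $\K_J$ otherwise.
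\end{proposition}
\begin{proof}
By Proposition \ref{window}, $q$ identifies $\E(b,c)$ with the category $\T$ of objects of $\W(b,c)$ that have no weight $u<c+a$.

Let $M\in\T$ and $h\le c_s$. We claim that $M_{\{u_s\ge h\}}$ and the quotient of $M$ by it lie in $\T$. The conditions on weights are clearly inherited. The bounds on $\lw$ in the coordinates $t\ne s$ follow from Corollary \ref{commute}. The bound in the coordinate $s$ holds for the quotient by Lemma \ref{local}(ii), and hence for the subcomplex.

The orthant $b+\NN^r$ is the disjoint union of the cells $z+\NN^J$. Applying the claim repeatedly, we see that $\T$ is generated by its subcategories $\T_z$ of objects with weights in a single cell. If $z_s>z'_s$ for some $s$, then the upper set $\{u_s\ge z_s\}$ contains the cell of $z$ and misses that of $z'$. So $\Hom(\T_z,\T_{z'})=0$ by (\ref{orth}), and we obtain the decomposition.

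The objects of $\W(b,c)$ with weights in $z+\NN^J$ form the category $\W_J(-z)$, because the bounds on $\lw$ outside $J$ are automatic by Lemma \ref{local}(ii). If $z_s\ge c_s+a_s$ for some $s\notin J$, the cell contains no $u<c+a$, and $\T_z=\W_J(-z)$. Otherwise $\T_z(z)$ consists of those $M\in\W_J$ for which $H^\bullet(M)_u=\Hom^\bullet(A_J(-u),M)$ vanishes for all $u$ in (\ref{box}). Proposition \ref{face} completes the proof.
\end{proof}

\begin{theorem}\label{full}
Let $A$ be an axial Gorenstein algebra with parameter $a$. Then $\dsg{A}$ has a semiorthogonal decomposition with one component $\C_{J,m}$ for each subset $J\subset[r]$ and each $m\in\ZZ^{[r]\setminus J}$, such that:
\begin{enumerate}
\item[{\rm (i)}] the component with $J=[r]$ is $\E$;
\item[{\rm (ii)}] if $a_s\le m_s<0$ for some $s\notin J$, then $\C_{J,m}\cong\db{\qgr A_J}$;
\item[{\rm (iii)}] all the other components $\C_{J,m}$ are equivalent to $\K_J$ or to $\K'_J$.
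\end{enumerate}
\end{theorem}
\begin{proof}
Start with $c=0$ and $b_s=\min(a_s,0)$. Proposition \ref{finite} gives the components with $b_s\le m_s<c_s$, where $m$ consists of the coordinates of $z$ outside $J$. Now decrease a coordinate of $b$ or increase a coordinate of $c$, by one unit at a time, so that all $b_s\to-\infty$ and all $c_s\to+\infty$. Throughout, $c-b\ge-a$. It suffices to show that each step extends the decomposition by components with the required new labels.

Suppose that we pass from $b$ to $b-e_s$. Order the coordinates so that $s$ comes first. Proposition \ref{finite} gives $\E(b-e_s,c)=\langle\C,\E(b,c)\rangle$, where $\C$ consists of the components with $z_s=b_s-1$. Here $z_s<c_s+a_s$. For $t\ne s$, exactly $\max(-a_t,0)$ of the integers $z_t\in[b_t,c_t)$ satisfy $z_t\ge c_t+a_t$. Choose a permutation of $[b_t,c_t)$ that takes them to the integers in $[a_t,0)$. Define $m_t$ by applying this permutation to $z_t$, and put $m_s=b_s-1$. The new components then satisfy (ii) and (iii).

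Suppose that we pass from $c$ to $c+e_s$. The algebra $A^\circ$ is axial with the same parameter. The duality $D$ takes $\W(b,c)$ to the window $\W(\mathbf 1-c,\mathbf 1-b)$ for $A^\circ$, where $\mathbf 1=(1,\dots,1)$. It preserves perfect complexes, so it acts in the same way on the categories $\E(b,c)$. The previous step for $A^\circ$ therefore gives $\E(b,c+e_s)=\langle\E(b,c),\C'\rangle$. The components of $\C'$ are the categories $\db{\qgr A_J^\circ}^{\rm op}$ and $\K'_J$, in the same numbers as before. We label them in the same way, with $m_s=c_s$.

Finally, by Lemma \ref{local}(ii), $D$ takes $\W_J$ to a twist of the corresponding category for $A^\circ$. Hence $\db{\qgr A_J^\circ}^{\rm op}\cong\db{\qgr A_J}$.
\end{proof}

\begin{remark}
Let $r=1$. If $a\ge0$, then $\E=\dsg{A}$, and Theorem \ref{main} gives cases (i) and (iii) of \cite[Th.~2.5]{Or}. If $a<0$, then $\E(a,0)=\dsg{A}$, and Proposition \ref{finite} gives the decomposition $\langle q\kk(-a),\dots,q\kk(1),\Psi\db{\qgr A}\rangle$ of case (ii). The other decompositions listed there are twists of these.
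\end{remark}

\begin{example}
Let $X\subset\PP^{N_1-1}\times\dots\times\PP^{N_r-1}$ be defined by a multihomogeneous ideal with Gorenstein quotient $A$. Then $\qgr A=\coh(X)$, and Theorems \ref{main} and \ref{full} apply with no further assumption on $X$.

To see the result in a familiar case, let $X$ be a hypersurface $W=0$ of multidegree $(N_1,\dots,N_r)$, so that $a=0$. Minimal complete resolutions come from reduced matrix factorizations of $W$, and their sets of generators are invariant under translation by $(N_1,\dots,N_r)$. So $\db{\coh(X)}$ is equivalent to the homotopy category of those multigraded factorizations for which $\lfloor u_s/N_s\rfloor$ is independent of $s$ for every generator $u$. This is a grade restriction rule of the kind found in \cite{HHP,Se,BFK}.
\end{example}

\section{Categories of Coherent Sheaves on GIT Quotients}

In this section $\kk$ is algebraically closed, $A$ is a commutative Gorenstein algebra, and $Y=\Spec A$.

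\subsection{Quotients by a Torus.}

We return to an arbitrary cone $\sigma$, as in Section \ref{cones}. For a closed point $y\in Y$, the {\sf orbit cone} $\tau_y\subset\sigma$ is spanned by the weights of the homogeneous functions that do not vanish at $y$. It is rational polyhedral, and its faces are the orbit cones of the points of $\overline{Gy}$. The semistable locus of $\theta\in\Sigma^\circ$ is the open subscheme $Y_\theta$ of points with $\theta\in\tau_y$ (see \cite{BeH}). We call $\theta$ {\sf generic} if it lies in no orbit cone of dimension less than $r$. Put $X_\theta=[Y_\theta/G]$.

The union $Y^\circ$ of all the $Y_\theta$ with $\theta\in\Sigma^\circ$ is the complement of the union of the zero loci of the ideals $\bigoplus_{\lambda_s(u)>0}A_u$. A module is torsion exactly when it vanishes on $Y^\circ$. Hence $\qgr A=\coh([Y^\circ/G])$.

We use the following theorem of Danilov and Stanley \cite[Sec.~6.3]{BH}. If $\tau$ is a strongly convex rational polyhedral cone, then the weights of the local cohomology of $\kk[\tau\cap\ZZ^r]$ at the vertex lie in the relative interior of $-\tau$.

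\begin{theorem}\label{chamber}
For a generic $\theta\in\Sigma^\circ$ the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] the restriction functor $\W\to\db{\coh(X_\theta)}$ is an equivalence;
\item[{\rm (ii)}] $\sigma$ is a single GIT chamber, that is, $Y_{\theta'}=Y_\theta$ for all $\theta'\in\Sigma^\circ$.
\end{enumerate}
When they hold, there is a semiorthogonal decomposition
$$
\db{\coh(X_\theta)}=\big\langle\,\O(-u),\ u\in\Sigma\cap(a-\Sigma^\circ);\ \ \E\big(\Sigma\cup(a-\Sigma^\circ)\big)\,\big\rangle .
$$
\end{theorem}
\begin{proof}
Assume (i), and let $y\in Y^\circ$. The homomorphism $f\mapsto f(y)\chi^u$ for $f\in A_u$ makes $N=\kk[\tau_y\cap\ZZ^r]$ a finitely generated $A$-module supported on $\overline{Gy}$. The relative interior of $\tau_y$ lies in the interior of $\sigma$. So $N\in\W$ by Lemma \ref{local}(i), and its restriction to $X_\theta$ is nonzero. Since $Y_\theta$ is open and invariant, it contains $y$. Thus every orbit cone that meets the interior of $\sigma$ contains $\theta$, and so has dimension $r$. Therefore no proper face of $\tau_y$ meets the interior of $\sigma$. This forces $\tau_y=\sigma$ and proves (ii).

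Assume (ii), so that $Y_\theta=Y^\circ$ and $\tau_y=\sigma$ for all $y\in Y^\circ$. By Proposition \ref{adjoint}, we must show that every $M\in\R$ satisfies $\lw M\subset-\Sigma^\circ$. Cover $Y^\circ$ by finitely many principal open sets defined by products $\prod_\rho g_\rho$. Here $\rho$ runs over the extremal rays of $\sigma$, and $g_\rho$ is homogeneous of nonzero weight on $\rho$. Let $\check C(M)$ be the \v Cech complex of this cover. The map $M\to\check C(M)_\Sigma$ is a quasi-isomorphism, by (\ref{homq}) applied to the modules $A(-u)$ with $u\in\Sigma$. So it suffices to bound the local cohomology of $(N_f)_\Sigma$, where $N$ is a module and $f$ is a homogeneous multiple of one of these products.

Let $\Gamma\subset\ZZ^r$ be the subgroup of finite index generated by the weights of the $g_\rho$. Choosing homogeneous units of $A_f$ whose weights form a basis of $\Gamma$, we get a graded homomorphism $\kk[\Gamma]\to A_f$. It restricts to a homomorphism from $P=\kk[\Sigma\cap\Gamma]$ to $R=(A_f)_\Sigma$.

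Any homogeneous element of $R$ of nonzero weight has a power whose weight is that of a monomial in the $g_\rho$. This power is an $R_0$-multiple of that monomial, and also of an element of $P_+$. Hence $\mm R$ and $P_+R$ have the same radical, and the local cohomology of $(N_f)_\Sigma$ can be computed over $P$.

As a graded $\kk[\Gamma]$-module, $N_f$ is a direct sum of modules $\kk[u+\Gamma]$. So $(N_f)_\Sigma$ is a direct sum of $P$-modules $\kk[\Sigma\cap(u+\Gamma)]$. Each of them is a direct summand of the finite $P$-algebra $\kk[\Sigma]$, so its local cohomology has weights in $-\Sigma^\circ$. This proves (i). The decomposition follows from Proposition \ref{window}.
\end{proof}

The next two examples show that weaker forms of the statement also fail when there are several chambers.

\begin{example}
Efimov \cite{Ef} constructed smooth toric Fano varieties $X$ of Picard number three that have no full exceptional collection of line bundles. Such an $X$ is a generic GIT quotient of the spectrum of its Cox ring $A$. This is a polynomial ring, so $\dsg{A}=0$. Hence $\db{\coh(X)}$ has no decomposition into exceptional line bundles and a subcategory or subquotient of $\dsg{A}$, whatever functors are used.
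\end{example}

\begin{example}
The functor $\W\to\db{\coh(X_\theta)}$ need not be essentially surjective, so it need not be a localization. Let $S=\kk[x,y,z]$ with weights $(1,0)$, $(0,1)$, $(1,1)$. Take $A=S/(y^3)$, $\Sigma=\NN^2$ and $\theta=(2,1)$. Then $X_\theta=\Spec\kk[\varepsilon]/(\varepsilon^3)$ with $\varepsilon=xy/z$.

By Lemma \ref{local}(i), any $M\in\W$ also lies in the window of $S$. By Proposition \ref{window}, it is isomorphic over $S$ to a bounded free complex with generators in $\{0,1\}^2$. Setting $z=1$ and grading by $u_1-u_2$, we get a free complex over $\kk[x,y]$ with generators in degrees $-1,0,1$. On its cohomology $H$, the map $y:H_j\to H_{j-1}$ is bijective for $j\le-1$, and $x:H_j\to H_{j+1}$ is bijective for $j\ge1$. Since $y$ acts nilpotently, $H_{-1}=0$, and so $y^2H_1=0$. The cohomology of the restriction of $M$ is $H_1$, which is therefore annihilated by $\varepsilon^2$. So $\O_{X_\theta}$ is not in the image.
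\end{example}

\subsection{Subschemes of Grassmannians.}

Let $\operatorname{char}\kk=0$ and $G=GL(V)$, where $\dim V=d<N$. Let $A$ be a Gorenstein quotient of $S=\Sym(V\otimes\kk^N)$ by a $G$-invariant ideal. Define $a\in\ZZ$ by $\Ext^n_A(\kk,A)\cong(\det V)^{-a}$. For $A=S$ we have $a=N$.

Let $Y^\circ\subset Y$ now denote the locus of matrices of rank $d$. The quotient $X=Y^\circ/G$ is a closed subscheme of the Grassmannian of $d$-dimensional quotients of $\kk^N$. Let $\Q$ be the universal quotient bundle on $X$. The irreducible representations of $G$ are the Schur modules $V_\alpha={\mathbb S}_\alpha V$, where $\alpha_1\ge\dots\ge\alpha_d$ are integers. The free module $V_\alpha\otimes A$ restricts to the bundle ${\mathbb S}_\alpha\Q^\vee$.

\begin{theorem}\label{grass}
Let $\E\subset\dsG{A}$ be the left orthogonal to all objects $qV_\alpha[i]$ with $\alpha_d<0$ and $\alpha_1>a-d$. Then there is a semiorthogonal decomposition
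$$
\db{\coh(X)}=\big\langle\,{\mathbb S}_\alpha\Q^\vee,\ a-d\ge\alpha_1\ge\dots\ge\alpha_d\ge0;\ \ \E\,\big\rangle,
$$
in which the bundles form a strong exceptional collection. In particular, $\db{\coh(X)}\cong\E$ if $a<d$.
\end{theorem}
\begin{proof}
By the Littlewood--Richardson rule, $U=\{\alpha_d\ge0\}$ is an upper set and $L=\{\alpha_1\le a-d\}$ is a lower set. They satisfy the hypotheses of Proposition \ref{window}. So we must prove that restriction $\W(U,L)\to\db{\coh(X)}$ is an equivalence.

Local duality gives a perfect equivariant pairing
$$
H^i_\mm(M)\times\Ext_A^{n-i}(M,A)\lto(\det V)^{-a}.
$$
Hence $\cw M\subset L$ if and only if $\alpha_1\le-d$ for all weights of $H^\bullet_\mm(M)$.

For $F\in\db{\coh(X)}$ put $\omega F=\bR\Gamma(Y^\circ,F)_U$. The Peter--Weyl and Cauchy formulas give
$$
\omega F=\bR\Gamma\big(X,F\otimes\Sym(V\otimes\Q)\big).
$$
Let $Z=\Spec_X\Sym(V\otimes\Q)$. It is closed in $X\times\Spec S$ and contains $Y^\circ$ as a schematically dense open subscheme. So it has a proper map to $Y$, which is an isomorphism over $Y^\circ$. The complex $\omega F$ is the direct image of the pullback of $F$ to $Z$. Therefore $\omega F\in\D_U$, and it restricts to $F$. By construction, $\omega$ is right adjoint to restriction $\D_U\to\db{\coh(X)}$.

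The preimage in $Z$ of the vertex of $Y$ is the zero section. Thus
$$
\bR\Gamma_\mm(\omega F)=\bR\Gamma\big(X,F\otimes\Sym(V^\vee\otimes\Q^\vee)\otimes\det(V\otimes\Q)^{-1}\big)[-d^2].
$$
All weights of this complex satisfy $\alpha_1\le-d$. So $\omega F\in\W(U,L)$.

It remains to prove that the unit of adjunction is an isomorphism on $\W(U,L)$. Its cone $M$ lies in the window and restricts to zero. By the description in terms of local cohomology, $M$ also lies in the window of $S$. By Proposition \ref{window}, the window of $S$ is generated by the modules $V_\alpha\otimes S$ with $N-d\ge\alpha_1\ge\dots\ge\alpha_d\ge0$.

Kapranov \cite{Ka} proved that there are no higher $\Ext$ groups between the corresponding bundles on the Grassmannian. The homomorphisms between these bundles agree with those between the modules, because the matrices of rank less than $d$ have codimension $N-d+1\ge2$. So restriction is fully faithful on the window of $S$, and $M=0$.
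\end{proof}

\begin{example}
Let $X$ be the variety of lines on a smooth cubic fourfold. Here $d=2$, $N=6$, and $Y\subset{\mathbb A}^{12}$ is defined by four cubics that span a copy of $\Sym^3V$. The loci of rank two and rank one in $Y$ have dimensions $8$ and $6$, so $Y$ is a complete intersection. Since $\det\Sym^3V=(\det V)^6$, we have $a=0$. Thus the derived category of this hyperk\"ahler fourfold is the subcategory of $\dsG{A}$ formed by the objects whose minimal complete resolution involves only those $V_\alpha$ with $\alpha_2\ge0$ or $\alpha_1\le-2$.
\end{example}

\end{document}
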